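# Exact ground-state phase diagram of the integrable multi-chain t-J model with chiral interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state phases of the integrable model of $M$ coupled super-symmetric t-J chains with chiral interaction. Starting from the zero temperature limit of its non-linear integral equations, we continue the dressed energies to the complex plane and prove that each has at most $2M$ real zeros. The spin and charge Dirac seas therefore have at most $M$ components each, which allows at most $(M+1)^2+1$ phases. For suitable staggering parameters all of them occur for a single Hamiltonian. No transition is of first order. For two chains this proves that the list of ten phases found numerically by Tavares and Ribeiro is complete. We further show that incommensurate phases exist exactly when the staggering parameter satisfies $\theta>1/\sqrt3$, and that all ten phases are present for $\theta\ge2/\sqrt3$. The two-chain saturation field is obtained in closed form at every density.

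## 1 Introduction

The t-J model was proposed to describe holes moving in the spin liquid of the copper oxides [1]. The possibility that such a liquid breaks parity and time reversal [2] drew attention to models with chiral interactions. Since few exact results are available in two dimensions, integrable systems of coupled chains are a useful testing ground. They arise from transfer matrices with staggered spectral parameters [3].

In these systems the staggering can split a Dirac sea, which produces a commensurate-incommensurate transition. For the two-chain Heisenberg model this was analyzed by Frahm and Rödenbeck [4]. They found the saturation field exactly and the line between one and two seas numerically. Zvyagin [5] discussed more chains and argued that the dressed energy inherits its minima from the bare one.

Away from half-filling, the super-symmetric t-J chain [6] has both a spin and a charge sea. Its multi-chain version was constructed in [7], and related transitions in a t-J model with a higher conserved charge were studied in [8]. Tavares and Ribeiro [9] extended the non-linear integral equations (NLIE) of [10] to $M$ chains. Solving them numerically for $M=2$ at $T=0.005$, they identified ten phases from the maxima of the entropy and the shapes of the auxiliary functions. They left their phases II and IV for further investigation.

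A numerical survey cannot exclude further phases, and it does not cover general $M$. The bare energy is not a safe guide either, because the charge dressed energy has no bare term that depends on the rapidity. For the homogeneous XXZ chain, uniqueness of the Fermi points was proved in [11], and the dressed energy in the complex plane was studied in [12]. Those arguments use monotonicity in the rapidity, which the staggering destroys. We know of no earlier proof of a bound on the number of seas of the staggered models.

Here we obtain the sharp bound and classify the phases for every $M$. As in [9], the ground state is described by the zero temperature limit of the NLIE, and a phase is defined by its numbers of Dirac seas. We take this Bethe ansatz description as given. Everything after it is proved, with no numerical input.

In Section 2 we reduce the zero temperature equations to one monotone fixed point problem. In Section 3 we bound the number of Dirac seas. Section 4 contains the phase diagrams and Section 5 our conclusions. Two auxiliary arguments are given in the appendices.

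## 2 Zero temperature limit of the NLIE for the multi-chain t-J model

The Hamiltonian is the logarithmic derivative of a product of $M$ transfer matrices of the $su(2|1)$ vertex model with real staggering parameters $\theta_0,\dots,\theta_{M-1}$ [7, 9]. For $M=1$ it is the super-symmetric t-J chain. For $M=2$ it is a zigzag ladder with three-site chiral terms, Eq. (15) of [9].

We write $*$ for the ordinary convolution, put $x_j=-\theta_{j-1}$, and define

$$
a_n(x)=\frac{1}{2\pi}\frac{n}{x^2+n^2/4},\qquad s(x)=\frac1{2\cosh\pi x},\qquad R=s*a_1,
$$

$$
D(x)=\frac{2\pi}{M}\sum_{j=1}^M\delta(x-x_j),\qquad d=a_1*D .
$$

The Fourier transforms of $a_n$, $s$ and $R$ are $e^{-n|k|/2}$, $1/(2\cosh\frac k2)$ and $1/(1+e^{|k|})$. Hence

$$
a_n*a_l=a_{n+l},\qquad s+s*a_2=a_1,\qquad R+R*a_2=a_2,\qquad \int s=\int R=\tfrac12 .
$$

In this notation the NLIE of [9] read

$$
\begin{aligned}
\ln\mathfrak b&=\beta\left(\tfrac H2-s*D\right)+R*\ln\mathfrak B-R*\ln\bar{\mathfrak B}(x+i)-s*\ln\mathfrak C,\\
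\ln\bar{\mathfrak b}&=-\beta\left(\tfrac H2+s*D\right)-R*\ln\mathfrak B(x-i)+R*\ln\bar{\mathfrak B}-s*\ln\mathfrak C,\\
\ln\mathfrak c&=\beta\,(R*D-\mu')+s*\ln(\mathfrak B\bar{\mathfrak B})+R*\ln\mathfrak C .
\end{aligned}
$$

Here $\mathfrak B=1+\mathfrak b$, and likewise for the other two functions. The magnetic field is $H\ge0$, and $\mu'$ is the chemical potential $\mu$ shifted by a constant. The thermodynamic potential is $f=-\mu-\mu'-\frac TM\sum_j\ln\mathfrak c(x_j)$.

As $T\to0$ the function $\bar{\mathfrak b}$ drops out [9]. We introduce the dressed energies $\varepsilon_1=\lim T\ln\mathfrak b$ and $\varepsilon_2=-\lim T\ln\mathfrak c$, and the parameter $\nu=\mu'-H/2$. With $\phi_+=\max(\phi,0)$, we split the dressed energies as

$$
g=(\varepsilon_1)_+,\qquad u=(-\varepsilon_1)_+,\qquad h=(\varepsilon_2)_+,\qquad v=(-\varepsilon_2)_+ .
$$

Our starting point is the limiting system

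$$
\varepsilon_1=\tfrac H2-s*D+R*g-s*v,\qquad
\varepsilon_2=\nu+\tfrac H2-R*D-s*g-R*v . \tag{1}
$$

Convolve the first equation with $a_1$ and use $a_1*R=a_1-s$. This shows that the second equation can be replaced by

$$
\varepsilon_2=\nu-a_1*u . \tag{2}
$$

The potential then becomes

$$
f=-\mu-\frac H2-\frac1{2\pi}\int d(x)\,u(x)\,dx . \tag{3}
$$

Inserting (2) into (1) leaves a single equation $\varepsilon_1=\mathcal T\varepsilon_1$, where

$$
\mathcal T\varepsilon=\tfrac H2-s*D+R*\varepsilon_+-s*\big(a_1*(-\varepsilon)_+-\nu\big)_+ . \tag{4}
$$

The map $\mathcal T$ preserves order. Since $s*a_1=R$ and $|\alpha_+-\gamma_+|+|(-\alpha)_+-(-\gamma)_+|=|\alpha-\gamma|$, it satisfies

$$
|\mathcal T\varepsilon-\mathcal T\tilde\varepsilon|\le R*|\varepsilon-\tilde\varepsilon| .
$$

It is therefore a contraction with constant $\frac12$ in the supremum norm, and (1) has exactly one bounded solution. This solution is real analytic in $x$ and has three further properties.

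(i) Both dressed energies are non-decreasing in $H$ and in $\nu$. Moreover $\varepsilon_1$ is strictly increasing in $H$, and $\varepsilon_2$ is strictly increasing in $\nu$. This follows from order preservation and (2).

(ii) Both dressed energies and their $x$-derivatives depend continuously on $H$, $\nu$ and the $x_j$, uniformly in $x$. Indeed $\sup|\Delta\varepsilon_1|\le|\Delta H|+|\Delta\nu|+2\sup|s*\Delta D|$, and $x$-derivatives can be put on the kernels.

(iii) If a positive measure $D'$ is added to $D$, then $|\Delta\varepsilon_1|\le\sum_{n\ge0}R^{*n}*s*D'=a_1*D'$.

Convolving the first equation of (1) with $\delta+a_2$ gives

$$
\varepsilon_1=H-d+a_2*u-a_1*v . \tag{5}
$$

Equations (2) and (5) are the usual dressed energy equations in Sutherland's form [6]. We also need the form obtained by a particle-hole transformation, familiar for the single chain [13]. By (2) we have $a_1*u-v=\nu-h$. Substituting this in (5), and then $u=g-\varepsilon_1$ in (2), we find

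$$
\varepsilon_1=H+\nu-a_1*m,\qquad \varepsilon_2=H+2\nu-a_1*g-a_2*m,\qquad m=D+h . \tag{6}
$$

For $\nu\le0$, (2) gives $h=0$, so that $\varepsilon_1=H+\nu-d$. This is the fully polarized region, where the holes are free fermions [9].

For $\nu\ge0$ we have $0\le h\le\nu$, and therefore

$$
\varepsilon_1\ge H-d,\qquad u\le(d-H)_+,\qquad \nu-a_1*d\le\varepsilon_2\le\nu . \tag{7}
$$

In this case (6) and (7) give $\varepsilon_2\to\nu$ and $\varepsilon_1\to H$ as $|x|\to\infty$. They also show that $u\equiv0$ exactly when $H\ge H_{\rm sat}:=\max d$. Finally, (1) implies $\sup g\le H$. At $H=0$ we thus have $g=0$ and $\varepsilon_1=-s*(D+v)<0$ everywhere.

## 3 Dirac seas of the multi-chain generalization of the super-symmetric t-J model

We label the ground states by a pair $(N_s,N_c)$, in accordance with the appendix of [9].

- For $\nu>0$, $N_s$ and $N_c$ are the numbers of connected components of $\{\varepsilon_1<0\}$ and $\{\varepsilon_2<0\}$.
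- For $\nu\le0<H+\nu$, the state is ferromagnetic. Then $N_s=0$, and $N_c$ is the number of components of the hole sea $\{d>H+\nu\}$.
- For $H+\nu\le0$, the lattice is empty. This is one additional phase.

In the ferromagnetic case $H+\nu-d$ is rational with a numerator of degree at most $2M$, so $N_c\le M$. For $\nu>0$ the dressed energies are not rational, but we shall see that the same count survives.

Let $\nu>0$ and $H<H_{\rm sat}$, since otherwise both seas are empty. We use (6) to define, for complex $z$,

$$
\begin{aligned}
E_1(z)&=H+\nu-\int a_1(z-t)\,m(t)\,dt,\\
E_2(z)&=H+2\nu-\int a_1(z-t)\,g(t)\,dt-\int a_2(z-t)\,m(t)\,dt .
\end{aligned}
$$

These functions equal $\varepsilon_1$ and $\varepsilon_2$ on the real axis, and $E_l(\bar z)=\overline{E_l(z)}$. We consider $E_1$ only for $H>0$, because $\varepsilon_1$ has no zeros at $H=0$. Their singularities can be read from

$$
a_n(z)=\frac{i}{2\pi}\left[\frac1{z+in/2}-\frac1{z-in/2}\right].
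$$

The function $E_1$ has poles at $x_j\pm\frac i2$ and cuts along $\operatorname{supp}h\pm\frac i2$. The function $E_2$ has poles at $x_j\pm i$ and cuts along $\operatorname{supp}h\pm i$ and $\operatorname{supp}g\pm\frac i2$. Each has at most $2M$ poles, all simple and with imaginary residues. The cuts lie over the complements of the seas, and this choice is what makes the argument work.

The supports of $g$ and $h$ are finite unions of closed intervals. This is because the dressed energies are analytic with positive limits at infinity, except that $g=0$ when $H=0$. Since $g$ and $h$ are bounded and Lipschitz, $E_l$ has continuous boundary values away from the poles. We write $E_l^+$ for the value above a cut and $E_l^-$ for the value below it.

Real parts are computed from

$$
2\operatorname{Re}a_n(x+iy)=a_{n+2y}(x)+a_{n-2y}(x), \tag{8}
$$

where $a_{-n}=-a_n$ and $a_n\to\pm\delta$ as $n\to\pm0$.

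We first examine large $|z|$. Write $g=H+(g-H)$ and $h=\nu+(h-\nu)$. The integral $\int a_n(z-t)\,dt$ equals $1$ for $|\operatorname{Im}z|<n/2$ and $0$ for $|\operatorname{Im}z|>n/2$. By (8), the real parts of the remaining terms are Poisson integrals of $D$, $g-H$ and $h-\nu$, which vanish uniformly as $|z|\to\infty$. Therefore

$$
\operatorname{Re}E_1\ge H-o(1),\qquad \operatorname{Re}E_2\ge\nu-o(1).
$$

Next we take $x\in\operatorname{supp}h$, different from the $x_j$. There $\varepsilon_2=h$, so (6) gives $H+2\nu=h+a_1*g+a_2*m$. Together with (8) this yields

$$
\begin{aligned}
2\operatorname{Re}E_1^\pm(x+\tfrac i2)&=2(H+\nu)-a_2*m\pm h\\
&=H+a_1*g+(1\pm1)h,
\end{aligned} \tag{9}
$$

$$
\begin{aligned}
2\operatorname{Re}E_2^\pm(x+i)&=2(H+2\nu)-(a_3-a_1)*g-a_4*m\pm h\\
&=(2\pm1)h+(3a_1-a_3)*g+(2a_2-a_4)*m .
\end{aligned} \tag{10}
$$

Both expressions are strictly positive. For (10) this follows from the pointwise inequalities $a_3<3a_1$ and $a_4<2a_2$, and from $m\ge D$.

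On the remaining cuts, $\operatorname{supp}g\pm\frac i2$, the real part of $E_2$ can be negative. Here we use the imaginary part instead. The jump across the upper cut is real and non-negative:

$$
E_2^+(x+\tfrac i2)-E_2^-(x+\tfrac i2)=g(x). \tag{11}
$$

In the strip $|\operatorname{Im}z|<\frac12$, (2) and the identity theorem give $E_2(z)=\nu-\int a_1(z-t)u(t)\,dt$. Since $u$ vanishes on $\operatorname{supp}g$, we obtain there

$$
\operatorname{Im}E_2^\pm(x+\tfrac i2)=\frac1{2\pi}\int\frac{u(t)\,dt}{(x-t)\left[(x-t)^2+1\right]} . \tag{12}
$$

The function $1/[\tau(\tau^2+1)]$ is strictly decreasing on each half-line, and $u\not\equiv0$. Hence (12) is strictly decreasing on every component of $\operatorname{supp}g$.

Appendix A shows that cuts with positive real part, as in (9) and (10), contribute nothing to the argument principle. It also shows that cuts obeying (11) and (12), and their mirror images, can only lower the number of zeros. Thus $E_1$ and $E_2$ have no more zeros than poles.

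Each bounded component of a sea has two end points, and an end point shared by two components is a multiple zero. We have therefore proved the following.

**Result 1.** *For any real staggering parameters, $H\ge0$ and $\nu>0$, each dressed energy has at most $2M$ real zeros, counted with multiplicity. For all $H$ and $\mu$, the ground state is either the empty lattice or has a label with $0\le N_s,N_c\le M$. There are at most $(M+1)^2+1$ phases.*

## 4 Analytical results

### Order of the transitions

Let $\chi_l$ be the indicator function of $\{\varepsilon_l<0\}$. The derivatives $Z_l$ of the dressed energies in a direction $(\delta H,\delta\nu)$ satisfy

$$
Z_1=\tfrac12\delta H+R*\big((1-\chi_1)Z_1\big)+s*(\chi_2Z_2),\qquad Z_2=\delta\nu+a_1*(\chi_1Z_1). \tag{13}
$$

To justify this, note that the difference quotients obey (13) with $\chi_l$ replaced by secant slopes in $[0,1]$. These converge to $\chi_l$ wherever $\varepsilon_l\ne0$, which is almost everywhere unless $\varepsilon_2\equiv0$. After $Z_2$ is eliminated, the linear operator in (13) is positive and dominated by convolution with $R$. Dominated convergence in its Neumann series shows that the $Z_l$ exist and are continuous in the parameters.

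By (3),

$$
\delta f=-\delta\mu-\tfrac12\delta H+\frac1{2\pi}\int d\,\chi_1Z_1\,dx
$$

is continuous. The exceptional case $\varepsilon_2\equiv0$ requires $\nu=0$ and $H\ge H_{\rm sat}$. At such points the last term tends to zero, because the difference quotients are bounded and $\chi_1\to0$ almost everywhere. So $f$ is continuously differentiable everywhere, and **the density and the magnetization never jump**.

For $H,\nu>0$ no zero can escape to infinity, so the label changes only through a multiple zero. To see that this is a true transition, take a point where all zeros are simple. Write (13) as $Z+\mathcal K\chi Z=(\delta H,\delta\nu)$, and define the root densities $\rho$ by

$$
\rho+\mathcal K\chi\rho=\Big(\frac d{2\pi},0\Big),\qquad \mathcal K=\begin{pmatrix}a_2&-a_1\\-a_1&0\end{pmatrix}* .
$$

The densities obey (13) with $\frac12\delta H$ replaced by $s*D/2\pi$ and with $\delta\nu=0$. They are therefore positive whenever $u\not\equiv0$.

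The variation $Y=\delta(\chi Z)$ satisfies $Y+\chi\mathcal KY=Z\,\delta\chi$. Since $\mathcal K$ is symmetric,

$$
\delta^2f=\int(\rho+\mathcal K\chi\rho)\cdot Y=\int\rho\cdot Z\,\delta\chi=-\sum_{l=1,2}\ \sum_{x:\,\varepsilon_l(x)=0}\frac{\rho_l(x)Z_l(x)^2}{|\varepsilon_l'(x)|}.
$$

All terms have the same sign. For $\delta H=\delta\nu=1$, (13) gives $Z_1\ge\frac12$ and $Z_2\ge1$. This susceptibility therefore diverges whenever two Fermi points merge.

### Two special limits

At half-filling $v=0$, and (1) reduces to the equation of the multi-chain Heisenberg model. Let $W_H=a_1*u$ be computed from its solution, and set $\nu_M(H)=\max W_H$. By (2) and uniqueness, this solution solves the full problem exactly when $\nu\ge\nu_M(H)$. Thus $\nu_M$ is the metal-insulator line, in agreement with [9]. By (i) it is non-increasing in $H$.

The other limit is the line $\nu=0$, which separates the anti-ferromagnetic from the ferromagnetic metals. For $\nu\le0$, (3) gives the density explicitly. Since the density is continuous, the saturation field $H_c$ at density $n$ is fixed, for any $M$, by

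$$
1-n=\frac1{2\pi}\int_{d>H_c}d(x)\,dx . \tag{14}
$$

### Two chains

After a translation we have $x_{1,2}=\pm\theta/2$, and

$$
d(x)=\frac{A+x^2}{(A-x^2)^2+x^2},\qquad A=\frac{1+\theta^2}4 .
$$

For $\theta\le1/\sqrt3$ the maximum of $d$ is $H_{\rm sat}=d(0)=1/A$. For larger $\theta$ it is $H_{\rm sat}=1+\kappa$ with $\kappa=\sqrt{1+\theta^{-2}}$ [4]. It is then attained at $\pm x_m$, where $x_m^2=\theta\sqrt A-A$.

Let $\nu>0$ and $H<H_{\rm sat}$. The dressed energies are even, and by Result 1 a sea has at most two components. A non-empty sea therefore has one component if $\varepsilon_l(0)<0$ and two otherwise. Each commensurate-incommensurate line is thus given by one scalar equation.

The value $\varepsilon_1(0)$ is strictly increasing in $H$. It is negative at $H=0$ and, by (7), non-negative at $H=d(0)$. It vanishes at a unique field $H_s(\nu)\in(0,d(0)]$.

The value $\varepsilon_2(0)$ is strictly increasing in $\nu$. It is negative at $\nu=0$ and equals $\nu_M-W_H(0)\ge0$ at $\nu=\nu_M$. It vanishes at a unique $\nu_c(H)\in(0,\nu_M(H)]$. Moreover, $\nu_c<\nu_M$ exactly when $W_H$ does not attain its maximum at $x=0$.

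By (i) and (ii), the curves $H_s$ and $\nu_c$ are continuous and non-increasing. The complete diagram is given in Table 1, with the numbering of [9].

| Phase | $(N_s,N_c)$ | Region |
|---|---|---|
| I | (1,1) | $H<H_s,\quad 0<\nu<\nu_c$ |
| II | (1,2) | $H<H_s,\quad \nu_c<\nu<\nu_M$ |
| III | (1,0) | $H<H_s,\quad \nu>\nu_M$ |
| IV | (2,1) | $H_s<H<H_{\rm sat},\quad 0<\nu<\nu_c$ |
| V | (2,2) | $H_s<H<H_{\rm sat},\quad \nu_c<\nu<\nu_M$ |
| VI | (2,0) | $H_s<H<H_{\rm sat},\quad \nu>\nu_M$ |
| VII | (0,1) | $\nu<0,\quad 0<H+\nu<d(0)$ |
| VIII | (0,2) | $\nu<0,\quad d(0)<H+\nu<H_{\rm sat}$ |
| IX | (0,0) | $\min(H,H+\nu)>H_{\rm sat}$ |
| X | empty lattice | $H+\nu<0$ |

*Table 1: Phases of the two-chain model.*

We now decide which regions are non-empty. Phases I, III, VII, IX and X always occur.

Suppose first that $\theta\le1/\sqrt3$. At $H=d(0)=H_{\rm sat}$ we have $\varepsilon_1(0)=0$, so $H_s=H_{\rm sat}$. This excludes phases IV, V, VI and VIII. In particular, for $0<H<H_{\rm sat}$ the half-filled sea is one interval $|x|<B$.

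At half-filling, (13) for $Z=\partial_H\varepsilon_1$ reads $Z=\frac12+R*(1_{|x|\ge B}Z)$. Convolution with $s$ or $a_1$ preserves even functions that are non-decreasing in $|x|$ (Appendix B). By iteration, $Z$ is such a function. By (1), so is

$$
\partial_HW_H=s*(1_{|x|\ge B}Z)-\tfrac12 .
$$

Integrating down from $H_{\rm sat}$, where $W_H=0$, we see that $W_H$ is non-increasing in $|x|$. Hence $\nu_c=\nu_M$, and phase II is excluded as well.

For $\theta>1/\sqrt3$ we have $H_s\le d(0)<H_{\rm sat}$, so phases IV, VI and VIII are present.

For phase V, note that $a_1''(t)$ has the sign of $|t|-t_0$, where $t_0=1/\sqrt{12}$. The inequality $x_m>t_0$ is equivalent to $\theta^2>\frac29(\sqrt{13}-1)$. When it holds and $H$ is close to $H_{\rm sat}$, (7) confines $u$ to $|x|>t_0$. Then $W_H''(0)=\int a_1''u>0$, so $\nu_c<\nu_M$ and phase V is present.

For phase II we take $H=0$. There $W_0=R*D$ and $W_0''(0)=2\pi R''(\theta/2)$. From $R=\sum_{k\ge1}(-1)^{k+1}a_{2k}$ we find

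$$
R''(1/\sqrt3)=\frac2\pi\sum_{k\ge2}(-1)^k\frac{k(k^2-1)}{(k^2+1/3)^3}>0,
$$

because the terms decrease in modulus. On the other hand, $R''=s*a_1''$ gives

$$
\frac{\cosh^2\pi x+\sinh^2\pi t_0}{\cosh\pi x}\,R''(x)=\int_0^\infty a_1''(t)\cosh\pi t\;\frac{\cosh^2\pi x+\sinh^2\pi t_0}{\cosh^2\pi x+\sinh^2\pi t}\,dt .
$$

For $x>0$, the $x$-derivative of the last fraction has the sign of $t-t_0$, which is the sign of $a_1''(t)$. The right side is therefore increasing, and $R''(x)>0$ for all $x\ge1/\sqrt3$. For $\theta\ge2/\sqrt3$ we conclude that $\nu_c(0)<\nu_M(0)$, so phase II is present at small fields.

It remains to solve (14). For $x>0$ write $A-x^2+ix=re^{ip}$ with $0<p<\pi$. Then $p'(x)=d(x)$, so $\pi(1-n)$ is the length of the momentum interval on which $d>H_c$. Solving $r^2\sin^2p+r\cos p=A$ for $r$ gives the known magnon dispersion [4, 9] in the form

$$
d=\frac{2q(q+\cos p)}{1+\theta^2},\qquad q=\sqrt{1+\theta^2\sin^2p}.
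$$

For one sea the interval is $(0,\pi(1-n))$, and

$$
H_c=\frac{2q_n(q_n-\cos\pi n)}{1+\theta^2},\qquad q_n=\sqrt{1+\theta^2\sin^2\pi n}. \tag{15}
$$

For two seas the interval is $(p_1,p_2)$. Put $e=H_c-2$. Squaring the equation $d=H_c$ shows that $\cos^2p_1$ and $\cos^2p_2$ are the two roots of

$$
y^2+(e-\theta^{-2})\,y+\kappa^2e^2/4=0 .
$$

We have $d=2$ at $p=\pi/2$ and $d<2$ beyond it. Hence $\cos p_1>0$, and $\cos p_2$ has the sign of $e$. It follows that

$$
\cos p_1\cos p_2=\frac{\kappa e}2,\qquad \sin^2p_1\sin^2p_2=1-\theta^{-2}+e+\frac{\kappa^2e^2}4 .
$$

The condition $\cos(p_2-p_1)=-\cos\pi n$ then becomes linear in $e$, and

$$
H_c=2+\frac{\theta^{-2}-\sin^2\pi n}{1-\kappa\cos\pi n}. \tag{16}
$$

The two regimes meet when $p_1=0$, that is, at the density $n_c$ given by $\cos\pi n_c=(\theta^2-1)/(\theta\sqrt{1+\theta^2})$. This agrees with the VII–VIII line of [9].

**Result 2.** *The phase diagram of the two-chain model is that of Table 1.*

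- *For $\theta\le1/\sqrt3$ only the five single-chain phases I, III, VII, IX and X occur.*
- *Phases IV, VI and VIII occur exactly when $\theta>1/\sqrt3$.*
- *Phase V occurs if $\theta^2>\frac29(\sqrt{13}-1)$, and all ten phases occur if $\theta\ge2/\sqrt3$.*
- *The saturation field is (16) when $\theta>1/\sqrt3$ and $n>n_c$, and (15) otherwise.*

### Arbitrary number of chains

We finally show that Result 1 is sharp. The equations are homogeneous in $(D,H,\nu,\varepsilon_l)$, so we may rescale and give each point mass of $D$ the weight $2\pi$. We add these point masses, or atoms, one at a time.

For a single atom both dressed energies are negative at $H=\nu=0$. By (ii) we can choose $0<\eta<4$ so that both seas remain non-empty for $0\le H,\nu<\eta$. Put $\nu_0=4M+1$. By (7), $\varepsilon_2>0$ at $\nu=\nu_0$ for any configuration of at most $M$ atoms.

Consider points with $H\in[0,\eta)$ and $\nu\in[0,\eta)\cup\{\nu_0\}$. We say that such a point has *type* $(j,k)$ if $\varepsilon_1$ and $\varepsilon_2$ have exactly $2j$ and $2k$ real zeros, all simple. We use $k=0$ only at $\nu=\nu_0$. If $H=0$ we write $j=\star$ and put no condition on $\varepsilon_1$. If $\nu=0$ we write $k=\star$ and put no condition on $\varepsilon_2$. Two operations produce new types.

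*Leaving an edge.* At $H=0$, $\varepsilon_1$ is negative on a closed interval that contains all atoms in its interior. This persists for small $H>0$. Outside that interval $\varepsilon_1$ has non-zero derivative (Appendix B) and tends to $H>0$. It therefore has exactly two zeros, both simple. By (ii), the simple zeros of $\varepsilon_2$ persist and no new ones appear. So a point of type $(\star,k)$ yields one of type $(1,k)$. In the same way, starting from $\varepsilon_2=-a_1*u<0$ at $\nu=0$, a point of type $(j,\star)$ yields one of type $(j,1)$.

*Adding a distant atom.* Place a new atom at $L$ and let $L\to\infty$. By (iii) and (2), the dressed energies near the old atoms converge locally uniformly to the old ones, together with their derivatives. Near the new atom they converge to those of a single atom. By Result 1 and the choice of $\eta$, each relevant single-atom function has exactly two simple zeros, except that $\varepsilon_2$ has none at $\nu_0$. By (7) there are no zeros outside neighbourhoods of fixed size of the two groups. For large $L$ the type $(j,k)$ therefore becomes $(j+1,k+1)$, except that $\star$ and $k=0$ remain unchanged.

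We claim that $r\le M$ suitably placed atoms have points of every type with

$$
j\in\{\star,1,\dots,r\},\qquad k\in\{\star,0,1,\dots,r\}.
$$

For $r=1$, the points $(H,\nu)=(0,0)$ and $(0,\nu_0)$ have types $(\star,\star)$ and $(\star,0)$. Leaving the edges gives the other types. Suppose the claim holds for $r$. Only finitely many points are involved, so one sufficiently distant atom gives all required types with $j\ne1$ and $k\ne1$. Leaving the edges gives the rest, which proves the claim.

For $r=M$, the types without a star give all labels $(j,k)$ with $j\ge1$. A point of type $(j,\star)$ gives a level at which $d$ has exactly $2j$ simple crossings. Choosing $H+\nu$ equal to this level, with $\nu<0$, gives the label $(0,j)$. The ferromagnetic insulator $(0,0)$ and the empty lattice always occur. By (ii), all these labels are stable under small changes of $H$, $\nu$ and the $x_j$.

**Result 3.** *For every $M$ there is a non-empty open set of staggering parameters for which each of the $(M+1)^2+1$ phases occupies a region with non-empty interior in the $H$–$\mu$ plane.*

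## 5 Conclusion

We have classified the ground states of the multi-chain super-symmetric t-J model within its Bethe ansatz description. The numbers of spin and charge seas can take any values between $0$ and $M$, and no others. Together with the empty lattice this gives five phases for one chain, ten for two and seventeen for three. The thermodynamic potential is continuously differentiable across every boundary.

For two chains the numerical classification of [9] is now a theorem about the zero temperature equations. In particular, phases II and IV exist and are bounded by the monotone curves of Table 1. The boundary between the anti-ferromagnetic and ferromagnetic metals is given by (15) and (16).

The conditions we gave for phases II and V are sufficient, but we have not shown them to be necessary. Their exact thresholds lie between $1/\sqrt3$ and $2/\sqrt3$. It would also be interesting to know whether the bound of Result 1 holds at every nesting level of the $su(n|m)$ chains.

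## Appendix A: Zeros of functions with horizontal cuts

Let $\Gamma$ be a finite union of disjoint closed horizontal intervals, possibly unbounded. Let $E$ be holomorphic off $\Gamma$, apart from $P$ poles, which may lie on $\Gamma$. Near each pole $z_0$, assume that $E(z)-ic/(z-z_0)$ is bounded for some real $c\ne0$. Away from the poles, assume that $E$ has continuous boundary values $E^\pm$ that agree at the end points of the intervals.

Assume also that $\operatorname{Re}E$ is bounded below by a positive constant outside a bounded set, and that each interval is of one of two kinds:

(a) $\operatorname{Re}E^\pm>0$ on it, away from the poles.

(b) It contains no pole, and for some sign $\sigma$ we have $\sigma(E^+-E^-)\ge0$ and $\sigma\operatorname{Im}E^\pm$ strictly decreasing.

We show that $E$ has at most $P$ zeros off $\Gamma$, counted with multiplicity. In Section 3 the cuts over $\operatorname{supp}h$ are of kind (a). Those over $\operatorname{supp}g$ are of kind (b), with $\sigma=+$ in the upper half-plane and $\sigma=-$ in the lower one.

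Adding a small positive constant to $E$ preserves the hypotheses. By Rouché's theorem it also preserves any given finite collection of zeros. On an interval of kind (b), $\operatorname{Im}E^\pm$ vanishes at most once. We may therefore assume that no boundary value is zero.

Take a large disc, cut it along $\Gamma$, and remove small discs around the poles. Orient the boundary so that the domain lies on its left. By the argument principle, the number of zeros equals the net number of counterclockwise crossings of the negative real axis by the image of the boundary. The large circle and the intervals of kind (a) give no crossings.

Each small circle is traversed clockwise, and on it $\arg E=\arg[ic/(z-z_0)]+o(1)$. The quantity $ic/(z-z_0)$ is imaginary where the circle can meet a cut, so no crossing takes place there. The circle contributes $+1$, whether or not the pole lies on $\Gamma$.

Consider an interval of kind (b) with $\sigma=+$. A crossing can occur only at the single point $x_0$ where $\operatorname{Im}E^\pm=0$. The upper side is traversed to the right, with decreasing imaginary part. It contributes $+1$ if $E^+(x_0)<0$, and $0$ otherwise. The lower side is traversed to the left. It contributes $-1$ if $E^-(x_0)<0$, and $0$ otherwise. Since $E^-(x_0)\le E^+(x_0)$, the sum is at most zero. If $x_0$ is an end point, the image touches the real axis and returns, and the contribution is zero. For $\sigma=-$ the two sides exchange roles.

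The total is at most $P$, as claimed.

## Appendix B: Behaviour of the dressed energies outside the staggering parameters

We use a reflection argument of moving-plane type. Let $\mathcal C_\lambda$ be the set of bounded functions with $\phi(\lambda+t)\ge\phi(\lambda-t)$ for all $t>0$. It is closed under sums, uniform limits and composition with non-decreasing functions. It is also closed under convolution with an even kernel $K$ that decreases in $|x|$, because

$$
(K*\phi)(\lambda+t)-(K*\phi)(\lambda-t)=\int_0^\infty\big[K(t-t')-K(t+t')\big]\big[\phi(\lambda+t')-\phi(\lambda-t')\big]dt' .
$$

An even function is non-decreasing in $|x|$ exactly when it lies in $\mathcal C_\lambda$ for all $\lambda\ge0$. This gives the preservation property used for two chains.

Now let $\lambda>\max_jx_j$, so that $-s*D\in\mathcal C_\lambda$. The last term of (4) can be written as $s*\min\big(\nu+a_1*\min(\varepsilon,0),\,0\big)$. Hence $\mathcal T$ preserves $\mathcal C_\lambda$. By iteration $\varepsilon_1\in\mathcal C_\lambda$, and then (4) gives $\varepsilon_1+s*D\in\mathcal C_\lambda$. Therefore

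$$
\varepsilon_1'(\lambda)\ge-(s*D)'(\lambda)>0 .
$$

Since $-u\in\mathcal C_\lambda$, (2) gives

$$
\varepsilon_2'(\lambda)=\int_0^\infty|a_1'(t)|\,\big[u(\lambda-t)-u(\lambda+t)\big]dt\ge0 .
$$

Equality would make $u$ symmetric about $\lambda$. If $u\not\equiv0$, analyticity would then make $\varepsilon_1$ symmetric about $\lambda$, contradicting $\varepsilon_1'(\lambda)>0$. So both derivatives are strictly positive to the right of all the $x_j$ whenever $u\not\equiv0$. By reflection, both are strictly negative to the left.
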